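\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\De}{\Delta}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[The number of peaks]{The number of peaks of positive solutions to Kirchhoff and Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

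\begin{abstract}
We consider the Kirchhoff problem
\[
-\Big(\ep^2a+\ep b\int_{\R^3}|\na u|^2\Big)\De u+(1+W(x))u=u^p,\qquad u>0\quad\text{in }\R^3,
\]
and the Schr\"odinger equation $-\De v+(1+W)v=v^p$ in $\R^N$, $N\ge2$, with $p$ subcritical. The Schr\"odinger equation is known to have positive solutions with arbitrarily many peaks for small potentials $W>0$ that decay more slowly than $e^{-\beta|x|}$ for some $\beta<1$. We prove that this rate is the threshold. If $|W|\le C_0e^{-\beta|x|}$ with $\beta>1$, then all positive solutions obey one energy bound. No sign, symmetry or smallness is assumed, and the same bound holds in exterior domains. A solution in $\R^3$ with a distant peak has at most twelve peaks. For $W\ge0$, $W\not\equiv0$ and $\beta>2$ the positive solutions form a compact set, and generically their number is finite and odd. For the Kirchhoff problem the nonlocal term moves the threshold to $\beta=0$. For each fixed $\ep>0$ and each H\"older potential $W$ which is nonnegative near infinity and tends to zero, the number of peaks is unbounded if and only if $W$ does not decay exponentially.
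\end{abstract}
\maketitle

\section{Introduction and main results}

Fix $a,b,\ep>0$ and $1<p<5$. This paper deals with the Kirchhoff problem
\begin{equation}\label{K}
-\Big(\ep^2a+\ep b\int_{\R^3}|\na u|^2\Big)\De u+V(x)u=u^p,\qquad u>0,\quad u\in H^1(\R^3),
\end{equation}
where $V$ is bounded and has a positive limit at infinity. After a scaling the limit is $1$, and we write $V=1+W$. We ask how many peaks a solution can have when the equation is kept fixed.

The coefficient of the Laplacian in \eqref{K} comes from Kirchhoff's model \cite{Ki} of a string whose tension depends on its total elongation. It makes the problem nonlocal. Its local counterpart is the Schr\"odinger equation
\begin{equation}\label{S}
-\De v+(1+W(x))v=v^p,\qquad v>0,\quad v\in H^1(\R^N),
\end{equation}
which we consider for $N\ge2$ and $p>1$, with $p<\frac{N+2}{N-2}$ if $N\ge3$. When $W=0$, the solutions of \eqref{S} are the translates of one radial function $Q$, and the kernel of $-\De+1-pQ^{p-1}$ is spanned by $\pa_1Q,\dots,\pa_NQ$; see \cite{GNN,Kw,Oh}. If $u$ solves \eqref{K} and
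\begin{equation}\label{delta}
\de^2=\ep^2a+\ep b\int|\na u|^2,
\end{equation}
then $v(x)=u(\de x)$ solves \eqref{S} with the potential $W_\de(x)=W(\de x)$.

We first recall what is known for small $\ep$. Semiclassical Schr\"odinger equations have solutions with several peaks at distinct critical points of the potential (Oh \cite{Oh}) or clustered at one maximum (Kang and Wei \cite{KW}). For \eqref{K}, single peaks were studied by He and Zou \cite{HZ} and by Li et al.\ \cite{LLPWX}. Luo, Peng, Wang and Xiang \cite{LPWX} constructed $k$-peak solutions and discovered that their limiting problem is a system, in which all peaks share a width that grows with $k$. Further results are in \cite{CH,DSZ}; Deng, Shuai and Zhong \cite{DSZ} use the correspondence \eqref{delta} systematically. In these works $k$ is chosen first and then $\ep$ is taken small.

For a fixed Schr\"odinger equation, Wei and Yan \cite{WY} found positive solutions with arbitrarily many peaks when $W$ is radial and behaves like a positive multiple of $|x|^{-m}$. The symmetry was relaxed by del Pino, Wei and Yao \cite{DWY}, Molle and Passaseo \cite{MP}, and He, Liu, Wang and Wu \cite{HLWW}. See Hu and Lu \cite{HL} for Kirchhoff equations with competing coefficients. Cerami, Passaseo and Solimini \cite{CPS}, and then Ao and Wei \cite{AW}, obtained $k$-peak solutions of \eqref{S} for every $k$ when $W$ is small, tends to zero, and
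\begin{equation}\label{CPS}
W(x)e^{\beta|x|}\to+\infty\quad\text{as }|x|\to\infty,\qquad\text{for some }\beta<1.
\end{equation}
All these constructions for \eqref{S} depend on slow decay. For rapidly decaying potentials and for exterior domains, a positive solution exists by the work of Benci and Cerami \cite{BC}, Bahri and Li \cite{BLi}, and Bahri and Lions \cite{BL}. To our knowledge it has remained open whether the number of peaks can be unbounded there too, that is, whether slow decay is really needed. Concentration compactness does not address this, since it starts from a bound on the energy.

Our first theorem provides that bound. Let $\tau_N$ be the kissing number, the largest number of unit vectors in $\R^N$ with mutual angles at least $\pi/3$. Thus $\tau_3=12$ \cite{SW}.

\begin{theorem}\label{thm:bound}
Assume that $|W(x)|\le C_0e^{-\beta|x|}$ with $\beta>1$. Then every solution of \eqref{S} satisfies
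\[
\|v\|_{H^1(\R^N)}\le C(N,p,\beta,C_0).
\]
Moreover, for each $\theta>0$ there is $R_0=R_0(N,p,\beta,C_0,\theta)$ such that the set $\{v\ge\theta\}$ either lies in $B_{R_0}(0)$ or is covered by at most $\tau_N$ balls of radius $R_0$.
\end{theorem}

By \eqref{CPS}, the theorem is false for every $\beta<1$. The number $12$ is attained; see Remark \ref{rem:12}.

\begin{corollary}\label{cor:ext}
Let $\Omega\subset\R^N$ be a smooth domain with compact complement, and let $W$ be as in Theorem \ref{thm:bound}, for instance $W=0$. Then the positive solutions $v\in H^1_0(\Omega)$ of $-\De v+(1+W)v=v^p$ form a bounded subset of $H^1_0(\Omega)$.
\end{corollary}

For repulsive potentials of shorter range we can count the solutions. Let $\mathcal W_\beta$ be the set of functions $e^{-\beta|x|}\omega(x)$, where $\omega$ is continuous and positive on the compact space $\R^N\cup\{\infty\}$, with the topology of uniform convergence of $\omega$.

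\begin{theorem}\label{thm:finite}
Let $\beta>2$. If $0\le W\le C_0e^{-\beta|x|}$ and $W\not\equiv0$, then the solutions of \eqref{S} form a nonempty compact subset of $H^1(\R^N)$. For all $W$ in an open dense subset of $\mathcal W_\beta$, the number of solutions is finite and odd.
\end{theorem}

We return to the Kirchhoff problem. Since $\ep$ does not tend to zero, we count peaks as follows.

\begin{definition}
Let $u$ solve \eqref{K}, and let $\de$ be given by \eqref{delta}. The \emph{peak number} of $u$ is
\[
\mathcal N(u)=\frac{\int|\na u|^2}{\de\int|\na Q|^2}.
\]
\end{definition}

Each separated peak $Q((x-x_i)/\de)$ contributes one unit to $\mathcal N(u)$. We shall use the following assumptions.

\smallskip
(V1) $W\in L^\infty(\R^3)$ and $W(x)\to0$ as $|x|\to\infty$.

(V2) There are $\vartheta\in(0,1)$ and points $x_n$ with $|x_n|\to\infty$ such that $W\ge0$ in $B_{\vartheta|x_n|}(x_n)$ and $|x_n|^{-1}\log\int_{B_1(x_n)}W\to0$.

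(V3) $|W(x)|\le C_0e^{-\beta|x|}$ for some $C_0,\beta>0$.

\begin{theorem}\label{thm:K}
Let $a,b,\ep>0$ and $1<p<5$.

{\rm(i)} Assume {\rm(V1)} and {\rm(V2)}. For every large integer $k$, problem \eqref{K} has a solution $u_k$ with $k$ peaks. More precisely, there are $\de_k>0$ and points $x^k_1,\dots,x^k_k$ such that, as $k\to\infty$,
\[
\Big\|u_k-\sum_{i=1}^kQ\Big(\frac{\cdot-x^k_i}{\de_k}\Big)\Big\|_{\infty}\to0,\quad
\min_{i\ne j}\frac{|x^k_i-x^k_j|}{\de_k}\to\infty,\quad
\frac{\de_k}{k}\to\ep b\int|\na Q|^2,\quad \frac{\mathcal N(u_k)}k\to1 .
\]

{\rm(ii)} Assume {\rm(V3)}. The solutions of \eqref{K} form a bounded subset of $H^1(\R^3)$. For each $\beta'\in(0,\beta)$ there is a constant $C$, independent of $a$, $b$ and $\ep$, such that all of them satisfy
\[
\mathcal N(u)\le\max\Big\{C,\ \Big(\ep b\beta'\int|\na Q|^2\Big)^{-1}\Big\}.
\]

{\rm(iii)} If {\rm(V3)} holds with $\beta\ep\sqrt a>2$ and $W\ge0$, then \eqref{K} has a solution.
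\end{theorem}

\begin{corollary}\label{cor:iff}
Let $W$ satisfy {\rm(V1)}, be uniformly H\"older continuous, and be nonnegative outside a ball. For any $a,b,\ep>0$, the peak numbers of the solutions of \eqref{K} are unbounded if and only if
$\limsup_{|x|\to\infty}|x|^{-1}\log W(x)=0$.
\end{corollary}

The two equations therefore behave differently. A small multiple of $e^{-|x|/2}$ produces arbitrarily many peaks when $b=0$, but only boundedly many for any $b>0$. On the other hand, part (i) needs no smallness, symmetry or asymptotic expansion, and it imposes a sign only on a sequence of balls. We do not decide the borderline case $\beta=1$ of Theorem \ref{thm:bound}, nor existence for \eqref{K} when $W$ decays exponentially at a rate below the one in (iii).

Let us explain the proofs. For Theorem \ref{thm:bound} we use the moving planes of Gidas, Ni and Nirenberg \cite{GNN}, although $W$ has no monotonicity. Weighing an asymmetry against an error term is familiar from quantitative versions of that method; see for example \cite{CV}. Here $W$ is not small and the solution is not nearly symmetric. We require the reflection inequality only on the set where $v\ge\theta$. The plane then stops next to the outermost peaks and touches at some point $y$. Any peak $z$ away from the plane forces an asymmetry of size about $e^{-|y-z|}$ at $y$, while the potential can cancel only about $e^{-|y|-\ga\la}$, where $\ga>0$ and $\la$ is the distance of the plane from the origin. Hence $z$ is farther from $y$ than the origin is. Varying the direction, we find that distinct peaks subtend angles larger than $\pi/3$ at the origin.

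Theorem \ref{thm:finite} then follows from a balance of forces and a degree argument. As in \cite{BLi}, the attraction between two peaks beats the potential. For Theorem \ref{thm:K}(i) we exploit the growth of the width found in \cite{LPWX}. A solution with $k$ peaks has $\de$ of order $k$, and on this scale any potential satisfying (V1) is locally small. We can thus use the maximization scheme of \cite{CPS}, in the reduction form of \cite{AW,LNW}, with $\de$ as an additional variable.

Section \ref{sec:number} proves Theorem \ref{thm:bound} and Corollary \ref{cor:ext}, and Section \ref{sec:compact} proves Theorem \ref{thm:finite}. Section \ref{sec:prelim} contains estimates that are uniform in the number of peaks. Section \ref{sec:proof} proves Theorem \ref{thm:K} and Corollary \ref{cor:iff}. Two comparison lemmas are proved in the appendix.

We write $s_\pm=\max\{\pm s,0\}$, and $c,C$ denote positive constants that may change from line to line. Integrals without a domain are over the whole space. Solutions of \eqref{K} and \eqref{S} are positive by definition. By elliptic regularity they are of class $C^1$ and tend to zero at infinity.

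\section{The number and locations of the peaks}\label{sec:number}

In this section $W$ is as in Theorem \ref{thm:bound} and $v$ solves \eqref{S}. Put
\[
\ga=\min\{\beta-1,\tfrac12\},\qquad \si=\ga^2/100,
\]
and fix $\theta>0$ with $p\theta^{p-1}\le\si$. It suffices to prove the theorem for such $\theta$. All constants depend only on $N,p,\beta,C_0,\theta$.

First, $v\le M$ for a constant $M$. Otherwise, rescaling at maximum points gives a bounded positive solution of $-\De v=v^p$ in $\R^N$, contrary to the Liouville theorem of Gidas and Spruck \cite{GS}; see also \cite[Section 8]{QS}. Thus $v$ solves a linear equation with bounded coefficients, and
\begin{equation}\label{harnack}
\|v\|_{C^{1,1/2}(\R^N)}\le C,\qquad \max_{\bar B_r(x)}v\le C_r\min_{\bar B_r(x)}v .
\end{equation}
Let $A=\{v\ge\theta\}$. This set is compact. If it is not empty, put
\[
R=\max_{x\in A}|x|,\qquad h(e)=\max_{x\in A}x\cdot e\quad(|e|=1).
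\]
Choose $L_0$ with $|W|\le\si$ outside $B_{L_0}(0)$. If $h(e)\ge L_0$, then $-\De v+\frac14v\le0$ in $\{x\cdot e>h(e)\}$, and the maximum principle gives
\begin{equation}\label{halfdecay}
v(x)\le\theta e^{-(x\cdot e-h(e))/2}\qquad\text{for }x\cdot e\ge h(e).
\end{equation}

Fix a direction $e$. For $\la\in\R$ write
\[
t_\la(x)=x\cdot e-\la,\quad H_\la=\{t_\la>0\},\quad x^\la=x-2t_\la(x)e,\quad w_\la(x)=v(x^\la)-v(x).
\]
The quotient
\[
\frac{w_\la}{t_\la}(x)=-2\int_0^1\pa_ev\big(x-2st_\la(x)e\big)\,ds
\]
is continuous in $(\la,x)$, and equals $-2\pa_ev$ on $\pa H_\la$. Let $\la(e)$ be the largest $\la$ for which there is a point
\begin{equation}\label{touch}
y\in A\cap\bar H_\la\qquad\text{with}\qquad \frac{w_\la}{t_\la}(y)\le0 .
\end{equation}
Such points exist for very negative $\la$, and $A$ is compact. Hence $\la(e)$ is well defined, and $\la(e)\le h(e)$. Looking at larger values of $\la$, we see that
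\begin{equation}\label{mono}
w_{\la(e)}\ge0\quad\text{and}\quad\pa_ev<0\qquad\text{in }A\cap H_{\la(e)} .
\end{equation}

\begin{lemma}\label{lem:stop}
There is $C_1\ge1$ such that $h(e)\ge C_1$ implies $\la(e)\ge h(e)-C_1$.
\end{lemma}

\begin{proof}
Otherwise there are potentials $W_n$ and solutions $v_n$ for which, after a rotation, $h_n(e)\to\infty$ and $h_n(e)-\la_n(e)\to\infty$. Take $x_n\in A_n$ with $x_n\cdot e=h_n(e)$. Along a subsequence, $v_n(x_n+\cdot)$ converges in $C^1_{\rm loc}$ to a bounded positive solution $v$ of $-\De v+v=v^p$. By \eqref{halfdecay}, $v(se)\to0$ as $s\to+\infty$. By \eqref{mono}, $\pa_ev\le0$ wherever $v>\theta$.

The bounded function $\zeta=\pa_ev$ solves $-\De\zeta+(1-pv^{p-1})\zeta=0$. On the set $\{\zeta>0\}$ we have $pv^{p-1}\le\si$. Hence $-\De\zeta_++\frac12\zeta_+\le0$ in $\R^N$, which forces $\zeta_+=0$. Since $\zeta\not\equiv0$, the strong maximum principle gives $\zeta<0$.

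An operator with a positive solution is nonnegative, so $p\int v^{p-1}\phi^2\le\int(|\na\phi|^2+\phi^2)$ for all $\phi\in H^1$. Take $\phi=v\eta$ with $\eta=e^{-\kappa|x|}$. The equation gives
\[
\int(|\na\phi|^2+\phi^2)=\int v^{p+1}\eta^2+\kappa^2\int\phi^2 .
\]
Therefore $(p-1)\int v^{p+1}\eta^2\le\kappa^2\int\phi^2$, and then $\int\phi^2\le\frac{p}{p-1}\kappa^2\int\phi^2$. This is false for small $\kappa$.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{prop:key}
There are constants $C_2$ and $R_1$ with the following property. If $R\ge R_1$ and $h(e)\ge\ga R/4$, then there is $y\in A$ with $y\cdot e\ge h(e)-C_2$ such that
\begin{equation}\label{key}
z\in A,\quad z\cdot e<h(e)-C_2\qquad\Longrightarrow\qquad|z-y|>|y|+\frac\ga2h(e).
\end{equation}
\end{proposition}

\begin{proof}
Write $\la=\la(e)$, $h=h(e)$, $H=H_\la$, $t=t_\la$ and $w=w_\la$, and let $y$ be as in \eqref{touch}. For large $R_1$, Lemma \ref{lem:stop} gives $0<h-C_1\le\la\le h$. In particular $0\le t(y)\le C_1$.

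\emph{Step 1: a nonnegative supersolution.} Put $\tilde W(x)=W(x^\la)$ and $\mathcal L=-\De+1+|\tilde W|$. In $H$ we have
\[
\mathcal Lw=v(x^\la)^p-v^p+(|\tilde W|-\tilde W)w+(W-\tilde W)v .
\]
Where $w<0$, \eqref{mono} shows that $v<\theta$, so $v(x^\la)^p-v^p\ge-\si w_-$. The latter inequality is obvious where $w\ge0$. Since also $w\ge-v$, we obtain
\begin{equation}\label{Lw}
\mathcal Lw\ge-\si w_--g,\qquad g:=(|W|+3|\tilde W|)v .
\end{equation}
Let $\psi\in H^1_0(H)$ solve $(\mathcal L-\si)\psi=g$. Then $\psi\ge0$. Put $\phi=w+\psi\in H^1_0(H)$. On the set $\{\phi<0\}$ we have $w<0$, so $(\mathcal L-\si)\phi\ge0$ there. Testing with $\phi_-$ gives $\phi\ge0$. Hence $w_-\le\psi$, and \eqref{Lw} yields
\[
\phi\ge0,\qquad \mathcal L\phi\ge\si(\psi-w_-)\ge0\qquad\text{in }H .
\]
By \eqref{touch},
\begin{equation}\label{compare}
\frac\phi t(y)\le\frac\psi t(y).
\end{equation}
Here the quotients are normal derivatives if $y\in\pa H$.

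\emph{Step 2: the effect of the potential.} Let $x\in H$. Then $|x|\ge|x^\la|$ and $t(x)\ge\la-|x^\la|$. By \eqref{halfdecay} and $\ga\le\frac12$ we also have $v(x)\le Ce^{-\ga t(x)}$. Since $|x^\la|\ge|y^\la|-|x-y|$, it follows that
\[
g(x)\le Ce^{-(1+\ga)|x^\la|-\ga t(x)}\le Ce^{-\ga\la-|x^\la|}
\le Ce^{-\ga\la-(1-\si)|y^\la|}\,e^{(1-\si)|x-y|}.
\]
Lemma \ref{lem:upper} now gives
\begin{equation}\label{psiup}
\frac\psi t(y)\le Ce^{-\ga\la-(1-\si)|y^\la|}.
\end{equation}

\emph{Step 3: the effect of a peak.} Let $z\in A$ and $z\cdot e<h-C_2$. By \eqref{harnack}, $v\ge c_1>0$ on $B_1(z)$. Moreover $z^\la\cdot e>h+C_2-2C_1$. Using \eqref{halfdecay}, we can fix $C_2\ge2C_1+2$ so large that $v\le c_1/2$ on $B_1(z^\la)$. Then $\phi\ge w\ge c_1/2$ on this ball. The coefficient $1+|\tilde W|$ is at most $1+C_0$, and it is at most $1+\si$ outside $B_{L_0}(2\la e)$. Hence Lemma \ref{lem:lower} gives
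\begin{equation}\label{philow}
\frac\phi t(y)\ge ce^{-(1+\si)|y-z^\la|}.
\end{equation}

Combine \eqref{compare}, \eqref{psiup} and \eqref{philow}. Since $|y-z^\la|=|y^\la-z|$, $|y-y^\la|\le2C_1$ and $|y|,|z|\le R$, we find
\[
|y-z|\ge|y|+\ga h-3\si R-C .
\]
Finally $\ga h/2\ge\ga^2R/8>12\si R$, so \eqref{key} holds when $R_1$ is large.
\end{proof}

\begin{proposition}\label{prop:structure}
There are $R_2$ and $C_3$ such that, if $R\ge R_2$, then $A\subset\bigcup_{i=1}^m\bar B_{C_3}(z_i)$ for some $z_1,\dots,z_m\in A$ with
\[
m\le\tau_N,\qquad|z_i|\ge\ga R/2,\qquad|z_i-z_j|>\max\{|z_i|,|z_j|\}\quad(i\ne j).
\]
\end{proposition}

\begin{proof}
We take $R$ large throughout. First apply Proposition \ref{prop:key} in a direction $e$ with $h(e)=R$. A point $z\in A$ with $|z|\le\ga R/2$ would satisfy both $z\cdot e<R-C_2$ and $|z-y|\le|y|+\ga R/2$, contrary to \eqref{key}. Hence
\begin{equation}\label{far}
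|z|>\ga R/2\qquad\text{for all }z\in A .
\end{equation}

Next fix $z\in A$, and put $e_0=z/|z|$ and $\alpha=\ga^2/8$. Let $e$ be a unit vector with $|e-e_0|\le\alpha$. Then $h(e)\ge z\cdot e\ge\frac34|z|\ge\ga R/4$, so Proposition \ref{prop:key} provides a point $y=y(e)$. It satisfies $y\cdot e\ge|z|/2$, which is equivalent to $\big||z|e-y\big|\le|y|$. Therefore
\[
|z-y|\le|y|+\alpha R\le|y|+\frac\ga2h(e),
\]
and \eqref{key} forces $z\cdot e\ge h(e)-C_2$. In other words,
\begin{equation}\label{cone}
(x-z)\cdot e\le C_2\qquad\text{whenever }x\in A\text{ and }|e-e_0|\le\alpha .
\end{equation}

Suppose that $x\in A$ and $(x-z)\cdot e_0\ge-C_2$. Write $x-z=se_0+x'$ with $x'\perp e_0$. By \eqref{cone}, $|s|\le C_2$. If $x'\neq0$, apply \eqref{cone} with $e=e_0\cos\alpha+(x'/|x'|)\sin\alpha$ to get $|x'|\sin\alpha\le2C_2$. Thus
\[
|x-z|\le C_3:=C_2+2C_2/\sin\alpha .
\]
This applies in particular to $x=y(e_0)$. Conversely, if $x\in A$ and $|x-z|>C_3$, then $x\cdot e_0<z\cdot e_0-C_2\le h(e_0)-C_2$. Applying \eqref{key} in the direction $e_0$, we obtain
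\[
|x-z|\ge|x-y(e_0)|-C_3>|z|+\frac\ga2|z|-2C_3>|z| .
\]

Now choose a maximal family $z_1,\dots,z_m\in A$ with mutual distances larger than $C_3$. The balls $\bar B_{C_3}(z_i)$ cover $A$. We have just shown that $|z_i-z_j|$ exceeds both $|z_i|$ and $|z_j|$. So the angle between $z_i$ and $z_j$ is larger than $\pi/3$, and $m\le\tau_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
The statement about $\{v\ge\theta\}$ follows from Proposition \ref{prop:structure}. In all cases the measure of $A$ is at most $C$. Hence
\[
\int(|\na v|^2+v^2)=\int v^{p+1}-\int Wv^2\le M^{p+1}|A|+\si\int v^2+M^2\int|W| ,
\]
and the $H^1$ bound follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ext}]
The blow-up argument, now also using the Liouville theorem in a half-space \cite[Section 8]{QS}, gives $v\le M$. Let $\R^N\setminus\Omega\subset B_r(0)$, and put $m=v(x_0)$ for some $x_0$ with $|x_0|=r+1$. On the annulus $r+1\le|x|\le r+2$, the Harnack inequality and interior estimates give $cm\le v\le Cm$ and $|\na v|+|\De v|\le Cm$.

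Take a smooth function $0\le\chi\le1$ which vanishes on $B_{r+1}(0)$ and equals $1$ outside $B_{r+2}(0)$. Then $\tilde v=\chi v+(1-\chi)m$ solves \eqref{S} with the potential $(\De\tilde v+\tilde v^p)/\tilde v-1$. This potential equals $W$ outside $B_{r+2}(0)$, and inside it is bounded independently of $v$. By Theorem \ref{thm:bound}, $\|\tilde v\|_{H^1}\le C$. Hence $\int_\Omega v^2\le C$, and the equation bounds $\int_\Omega|\na v|^2$.
\end{proof}

\section{Compactness and the number of solutions}\label{sec:compact}

Let $G$ be the fundamental solution of $-\De+1$, and put $E(x)=(1+|x|)^{-(N-1)/2}e^{-|x|}$. As $|x|\to\infty$, the ratio $G/E$ has a positive limit, and $\na G=-G\,(x/|x|+o(1))$. For each $\eta>0$,
\begin{equation}\label{Eshift}
E(x+y)\le C_\eta E(x)e^{(1+\eta)|y|}.
\end{equation}

\begin{proposition}\label{prop:compact}
Let $\beta>2$ and $C_0,c_0>0$. There are $\kappa>\frac12$ and $C$ such that the following holds. If
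\begin{equation}\label{class}
W=\mu\omega,\qquad0<\mu\le1,\qquad0\le\omega\le C_0e^{-\beta|x|},\qquad\int\omega\ge c_0,
\end{equation}
then every solution of \eqref{S} satisfies $\max v\ge1$ and $v(x)\le Ce^{-\kappa|x|}$.
\end{proposition}

\begin{proof}
Since $W\ge0$, we have $\int v^2\le\int v^{p+1}$, so $\max v\ge1$. Choose $\kappa\in(\frac12,1)$ with $(p+1)\kappa>2$. Then $p\kappa>1$, and we can fix $\eta\in(0,1)$ with $1+\eta<p\kappa$ and $2+2\eta<\beta$. Take $\theta$ in Section \ref{sec:number} so small that also $\theta^{p-1}\le1-\kappa^2$. Then $-\De v+\kappa^2v\le0$ outside $A$. By comparison with $e^{-\kappa|x|}$, it is enough to bound $R$.

Suppose that $R\to\infty$ along a sequence of potentials and solutions; we omit the index. Let $z_1,\dots,z_m$ be given by Proposition \ref{prop:structure}. We may assume that $m$ is fixed and that $|z_1|\ge|z_2|\ge\dots\ge|z_m|$. Note that $|z_m|\to\infty$. By comparison, $v\le C\sum_ie^{-\kappa|x-z_i|}$.

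Let $\Omega_i$ be the set of points that are closer to $z_i$ than to the other $z_j$, and put
\[
f_i=v^p\mathbf 1_{\Omega_i},\qquad v_i=G*f_i .
\]
Then $c\mathbf 1_{B_1(z_i)}\le f_i\le Ce^{-p\kappa|x-z_i|}$. By \eqref{Eshift} and $p\kappa>1+\eta$,
\begin{equation}\label{vi1}
v_i(x)+|\na v_i(x)|\le CE(x-z_i).
\end{equation}
For the same reason, the part of $f_i$ outside $B_L(z_i)$ contributes at most $Ce^{-cL}E(x-z_i)$ to \eqref{vi1}. Hence the asymptotics of $G$ give, uniformly as $|x-z_i|\to\infty$,
\begin{equation}\label{vi2}
v_i(x)\ge cE(x-z_i),\qquad\na v_i(x)=-v_i(x)\Big(\frac{x-z_i}{|x-z_i|}+o(1)\Big).
\end{equation}

We have $v=\sum_iv_i-G*(Wv)$. Put $e=z_1/|z_1|$, differentiate this identity in the direction $e$, and integrate against $f_1$. Since $\pa_eG$ is odd, $\int f_1\pa_ev_1=0$, and we obtain the Pohozaev type identity
\begin{equation}\label{force}
\sum_{j=2}^m\int f_1\pa_ev_j+\int Wv\,\pa_ev_1=\frac1{p+1}\int_{\pa\Omega_1}v^{p+1}\,e\cdot\nu ,
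\end{equation}
where $\nu$ is the outer normal.

\emph{Case $m=1$.} Here \eqref{force} reads $\int\omega v\,\pa_ev_1=0$. By \eqref{vi2}, $\pa_ev_1$ is eventually positive on each fixed ball $B_L(0)$. Fix $L_1$ with $\int_{B_{L_1}(0)}\omega\ge c_0/2$. By \eqref{vi2} and \eqref{harnack}, the ball $B_{L_1}(0)$ contributes at least $c\,v(0)E(z_1)$ to the integral. On the other hand, Lemma \ref{lem:lower} and \eqref{harnack} give $v(x)\le Cv(0)e^{(1+\eta)|x|}$, while \eqref{vi1} gives $|\na v_1(x)|\le CE(z_1)e^{(1+\eta)|x|}$. Since $\beta>2+2\eta$, the exterior of $B_L(0)$ contributes at most $Ce^{-cL}v(0)E(z_1)$ in absolute value. For large $L$ the integral is positive, a contradiction.

\emph{Case $m\ge2$.} Let $d=\min_{j\ge2}|z_1-z_j|$, and write $E(d)$ for the value of $E$ at radius $d$. Since $|z_j|\le|z_1|<|z_1-z_j|$,
\[
(z_1-z_j)\cdot e\ge\frac{|z_1-z_j|^2}{2|z_1|}\ge\frac12|z_1-z_j| .
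\]
By \eqref{vi2}, $\pa_ev_j$ is eventually negative on each ball $B_L(z_1)$, and it is at most $-cE(z_1-z_j)$ on $B_1(z_1)$. By \eqref{vi1} and \eqref{Eshift}, the exterior of $B_L(z_1)$ contributes at most $Ce^{-cL}E(z_1-z_j)$ to $\int f_1\pa_ev_j$. Hence the sum in \eqref{force} is at most $-cE(d)$.

The other two terms are smaller. The set $\pa\Omega_1$ lies in $m-1$ hyperplanes at distance at least $d/2$ from $z_1$. So the boundary integral is $O(d^Ne^{-(p+1)\kappa d/2})=o(E(d))$. Next, $v\le\sum_iv_i\le CE(z_m)e^{(1+\eta)|x|}$ and $d\le|z_1|+|z_m|\le2|z_1|$. Therefore
\[
\Big|\int Wv\,\pa_ev_1\Big|\le CE(z_1)E(z_m)\le C|z_m|^{-(N-1)/2}E(d)=o(E(d)).
\]
This contradicts \eqref{force}.
\end{proof}

Let $X$ be the space of continuous functions $v$ with $e^{|x|/2}v(x)\to0$ at infinity, normed by $\sup e^{|x|/2}|v|$. For $W$ as in \eqref{class}, define
\[
T_W(v)=G*(v_+^p-Wv).
\]
Both $v_+^p$ and $Wv$ decay at a rate strictly larger than $\frac12$, so $T_W$ is a compact $C^1$ map of $X$. Within the class \eqref{class} it depends continuously on $W\in L^N$, uniformly on bounded subsets of $X$. Its nonzero fixed points are the solutions of \eqref{S}. By Proposition \ref{prop:compact}, they all lie in $\mathcal O=\{\frac12<\|v\|_X<C\}$ for a suitable $C$. We call a solution nondegenerate if $L_v=-\De+1+W-pv^{p-1}$ has trivial kernel in $H^2$. Elements of this kernel decay at every rate below $1$, so it coincides with the kernel of $I-T_W'(v)$ in $X$.

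\begin{lemma}\label{lem:degree}
For $W$ as in \eqref{class}, the Leray--Schauder degree $\deg(I-T_W,\mathcal O,0)$ equals $\pm1$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:compact} and homotopy invariance, we may take $W=\mu\omega$ with $\omega=e^{-|x|^2}$ and $\mu$ small. As $\mu\to0$, any family of solutions converges along a subsequence, in $X$ and in $H^1$, to some $Q(\cdot-z)$. Multiplying the equation by $\na v$ gives $\int v^2\na\omega=0$, and hence $\na(\omega*Q^2)(z)=0$. The function $\omega*Q^2$ is radial, with negative radial derivative away from the origin. So $z=0$, and all solutions tend to $Q$.

It follows that $L_v$ has exactly $N$ eigenvalues near zero, and that the rest of its spectrum stays away from zero. Let $\Pi$ be the spectral projection for these $N$ eigenvalues. Since $L_v\pa_iv=-\mu v\,\pa_i\omega$, we have $\|(I-\Pi)\pa_iv\|_2=O(\mu)$ and
\[
\langle L_v\Pi\pa_iv,\Pi\pa_jv\rangle=\frac\mu2\int v^2\pa_{ij}\omega+O(\mu^2)
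=-\frac\mu2\int\pa_i\omega\,\pa_j(Q^2)+o(\mu).
\]
This matrix is negative definite. Thus for small $\mu$ every solution is nondegenerate, and therefore isolated. The rotations of a solution form a connected set of solutions, so every solution is radial. Among radial functions $Q$ is nondegenerate, and the implicit function theorem gives exactly one solution near $Q$. So there is exactly one fixed point in $\mathcal O$, and it is nondegenerate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Compactness follows from Proposition \ref{prop:compact} and elliptic estimates. Existence follows from Lemma \ref{lem:degree}.

Consider the $C^1$ map $(v,W)\mapsto v-T_W(v)$ on $(X\setminus\{0\})\times\mathcal W_\beta$. At a zero, its partial derivative in $v$ is Fredholm of index $0$. For $f\in C_c(\R^N)$, the function $G*f$ can lie in the range of this derivative only if $f\perp\ker L_v$. The derivative in $W$ produces all the functions $G*(v\dot W)$ with $\dot W\in C_c(\R^N)$. As $v>0$, these contain a complement of that range. So the full derivative is onto, the zero set is a $C^1$ manifold, and its projection to $\mathcal W_\beta$ is Fredholm of index $0$.

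By the Sard--Smale theorem \cite{Sm}, all solutions are nondegenerate for a dense set of $W$. This set is open, since Proposition \ref{prop:compact} is locally uniform in $W$. For $W$ in this set there are finitely many solutions, each of index $\pm1$. By Lemma \ref{lem:degree} their number is odd.
\end{proof}

\section{Preliminary estimates for many peaks}\label{sec:prelim}

From now on $N=3$. The reduction in this section follows \cite{AW,LNW}. We give the proofs because our potentials are not small in $L^\infty$. Write $|f|_*=\sup_z\|f\|_{L^2(B_1(z))}$. The local embedding of $H^2$ into $L^\infty$ gives
\begin{equation}\label{mult}
\|f\phi\|_2\le C|f|_*\|\phi\|_{H^2}.
\end{equation}
Fix any $\si\in(0,\frac14)$ with
\begin{equation}\label{sigma}
\min\{p,2\}(1-2\si)\ge1+2\si .
\end{equation}
We consider potentials such that
\begin{equation}\label{adm}
\|W\|_\infty\le C_0,\qquad|W|\le\si\ \text{ outside }B_1(0),\qquad|W|_*\text{ is small}.
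\end{equation}
For $\xi=(\xi_1,\dots,\xi_k)\in(\R^3)^k$ put
\[
\rho(\xi)=\min_{i\ne j}|\xi_i-\xi_j|,\qquad Q_i=Q(\cdot-\xi_i),\qquad U_\xi=\sum_{i=1}^kQ_i,
\]
with $\rho(\xi)=\infty$ if $k=1$. Let $Z=\chi\na Q$, where $\chi\in C_c^\infty(B_1(0))$ is radial, nonnegative and nonzero, and put $Z_i=Z(\cdot-\xi_i)$. The matrix $\int Z\otimes\na Q$ is a positive multiple of the identity. For vectors $c=(c_i)\in(\R^3)^k$ we use the norms $|c|_2$ and $|c|_\infty$. All constants in this section are independent of $k$, $\xi$ and $W$.

\begin{lemma}\label{lem:linear}
There are $\rho_0,\eta_0>0$ with the following property. Let $\rho(\xi)\ge\rho_0$, $q\in L^\infty$ and $|q-pU_\xi^{p-1}|_*\le\eta_0$. For all $f\in L^2$ and $d\in(\R^3)^k$, the problem
\[
-\De\phi+\phi-q\phi=f+\sum_ic_i\cdot Z_i,\qquad\int\phi Z_i=d_i\quad(1\le i\le k)
\]
has a unique solution $(\phi,c)\in H^2\times(\R^3)^k$, and
\begin{align}
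\|\phi\|_{H^2}+|c|_2&\le C(\|f\|_2+|d|_2),\label{lin2}\\
\|\phi\|_\infty+|c|_\infty&\le C(|f|_*+|d|_\infty).\label{lininf}
\end{align}
\end{lemma}

\begin{proof}
After a change of sign in the constraints, the problem is self-adjoint in $L^2\times(\R^3)^k$. So it suffices to prove the estimates. By \eqref{mult}, in proving \eqref{lin2} we may assume $q=pU_\xi^{p-1}$. For $k=1$, \eqref{lin2} follows from the nondegeneracy of $Q$.

For $k\ge2$ let $\rho=\rho(\xi)$. Choose cutoffs $\chi_i$ equal to $1$ on $B_{\rho/4}(\xi_i)$ and supported in $B_{\rho/2}(\xi_i)$, with first and second derivatives of size $O(1/\rho)$. Put $\chi_0=1-\sum_i\chi_i$. As $\rho\to\infty$, we have $q-pQ_i^{p-1}=o(1)$ on the support of $\chi_i$, and $q=o(1)$ on the support of $\chi_0$. Apply the case $k=1$ to each $(\chi_i\phi,c_i)$, and the $H^2$ estimate for $-\De+1$ to $\chi_0\phi$. Summing the squares gives \eqref{lin2} with an additional term $o(1)\|\phi\|_{H^1}$, which is absorbed.

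For $z\in\R^3$ and $\eta>0$ put $\omega_{\eta,z}(x)=\exp(-\eta\sqrt{1+|x-z|^2})$. The pair $(\omega_{\eta,z}\phi,(\omega_{\eta,z}(\xi_i)c_i)_i)$ solves the same problem with data $\omega_{\eta,z}f$ and $\omega_{\eta,z}(\xi_i)d_i$, up to errors bounded by $C\eta$ times its own norm in $H^2\times\ell^2$. For a small fixed $\eta$ these errors are absorbed in \eqref{lin2}. The weighted data have norm at most $C(|f|_*+|d|_\infty)$. Since $z$ is arbitrary, \eqref{lininf} follows.
\end{proof}

\begin{proposition}\label{prop:red}
There is $\eta_1>0$ such that, if $\rho(\xi)$ is large and \eqref{adm} holds, the problem
\begin{equation}\label{proj}
-\De v+(1+W)v=v_+^p+\sum_ic_i\cdot Z_i,\qquad\int vZ_i=0\quad(1\le i\le k)
\end{equation}
has a unique solution $(v_\xi,c)\in H^2\times(\R^3)^k$ with $\|v_\xi-U_\xi\|_\infty\le\eta_1$. It satisfies
\begin{gather}
\|v_\xi-U_\xi\|_\infty+|c|_\infty\le C\big(|W|_*+e^{-\rho(\xi)/3}\big),\label{close}\\
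-\De v_\xi+(1+W)v_\xi\ge0,\qquad0<v_\xi(x)\le Ce^{-(1-\si)\dist(x,\xi)},\label{decay}
\end{gather}
where $\dist(x,\xi)=\min_i|x-\xi_i|$.
\end{proposition}

\begin{proof}
Write $U=U_\xi$ and $v=U+\phi$. Then \eqref{proj} is the problem of Lemma \ref{lem:linear} with $q=pU^{p-1}-W$, $d_i=-\int UZ_i$ and
\[
f=-WU+\Big(U^p-\sum_iQ_i^p\Big)+\big((U+\phi)_+^p-U^p-pU^{p-1}\phi\big).
\]
The numbers $d_i$ and the second term of $f$ are $O(e^{-\rho(\xi)/3})$. On $|\phi|\le\eta_1$, the last term is a Lipschitz function of $\phi$ whose constant tends to zero with $\eta_1$. Fix $\eta_1$ small. By \eqref{lininf}, the solution operator maps the closed set $\{\phi\in H^2:\|\phi\|_\infty\le\eta_1\}$ into itself. By \eqref{lin2}, it is a contraction in $H^2$. This gives existence, uniqueness and \eqref{close}. We take $\eta_1$ so small that Lemma \ref{lem:linear} also applies whenever $q+W=p\,s_+^{p-1}$ for a function $s$ with $|s-U|\le\eta_1$.

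By \eqref{close}, $v$ is bounded below by a positive constant on each $B_1(\xi_i)$, and the right side of \eqref{proj} is nonnegative. The operator $-\De+1+W$ is coercive because $|W|_*$ is small. Hence $v>0$.

Finally let $\omega=\omega_{1-\si/2,z}$. Testing with $\omega^2v$ gives $\|\omega v\|_{H^2}\le C_\si\|\omega(-\De+1)v\|_2$. If $r$ is large and fixed, then $v^{p-1}$ is small outside $\bigcup_iB_r(\xi_i)$, by \eqref{close}. So the term $v^p$ in that region and the term $Wv$ can be absorbed, using \eqref{mult}. The remaining terms are bounded and supported in $\bigcup_iB_r(\xi_i)$. Thus
\[
v(z)\le C\Big(\sum_ie^{-(2-\si)|z-\xi_i|}\Big)^{1/2}\le Ce^{-(1-\si)\dist(z,\xi)}.\qedhere
\]
\end{proof}

Define
\[
J(v)=\frac12\int\big(|\na v|^2+(1+W)v^2\big)-\frac1{p+1}\int v_+^{p+1},\qquad F(\xi)=J(v_\xi),
\]
and put $F(\emptyset)=0$. Let $S$ be the value of $J$ at $Q$ when $W=0$. The Pohozaev identity gives $3S=\int|\na Q|^2$.

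\begin{lemma}\label{lem:natural}
The function $F$ is $C^1$, and $c=0$ at each of its critical points. For a single point $\zeta\in\R^3$,
\begin{equation}\label{one}
\begin{gathered}
|F(\zeta)-S|\le C\int|W|e^{-|x-\zeta|}\le C|W|_*,\\
F(\zeta)-S\ge c\int_{B_1(\zeta)}W_+-C\int W_-e^{-|x-\zeta|}.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Smoothness follows from Lemma \ref{lem:linear} and the implicit function theorem. Differentiating the constraints in \eqref{proj}, we get
\[
\pa_{\xi_{j,l}}F=\sum_ic_i\cdot\int Z_i\,\pa_{\xi_{j,l}}v_\xi=c_j\cdot\int v_\xi\,\pa_lZ_j,\qquad l=1,2,3 .
\]
By \eqref{close}, the matrix $(\int v_\xi\pa_lZ_j)_l$ is close to $-\int Z\otimes\na Q$, so it is invertible. This proves the first assertion.

Let $v_{\zeta,s}$ be the solution of \eqref{proj} for the potential $sW$, $0\le s\le1$. The constraints do not depend on $s$, and $v_{\zeta,0}=Q(\cdot-\zeta)$. Hence
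\begin{equation}\label{oneexact}
F(\zeta)-S=\frac12\int_0^1\!\!\int Wv_{\zeta,s}^2\,dx\,ds .
\end{equation}
Now \eqref{one} follows from \eqref{close} and \eqref{decay}.
\end{proof}

The last estimate of this section says that a new peak is always attracted by the old ones.

\begin{proposition}\label{prop:inter}
There is $\rho_1$ such that the following holds under \eqref{adm}. If $\rho(\xi)\ge\rho_1$ and $D=\dist(\zeta,\xi)\ge\rho_1$, then
\begin{equation}\label{inter}
-Ce^{-(1-2\si)D}\le F(\xi,\zeta)-F(\xi)-F(\zeta)\le-ce^{-(1+\si)D}.
\end{equation}
\end{proposition}

\begin{proof}
Put $v=v_{(\xi,\zeta)}$ and $\tilde v=v_\xi+v_\zeta$. Let $c_i$ and $c_\zeta$ be the multipliers of $v_\xi$ and $v_\zeta$, and let $Z_\zeta=Z(\cdot-\zeta)$. By \eqref{decay},
\begin{equation}\label{product}
v_\xi v_\zeta\le Ce^{-(1-2\si)D}e^{-\si|x-\zeta|}.
\end{equation}
The difference $v-\tilde v$ solves the problem of Lemma \ref{lem:linear} for the configuration $(\xi,\zeta)$. The coefficient is $q=\frac{v^p-\tilde v^p}{v-\tilde v}-W$, and the data are
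\[
f=\tilde v^p-v_\xi^p-v_\zeta^p,\qquad d_i=-\int v_\zeta Z_i,\qquad d_\zeta=-\int v_\xi Z_\zeta .
\]
We have $0\le f\le C(v_\xi v_\zeta)^{\min\{p,2\}/2}$. Hence \eqref{lin2}, \eqref{decay}, \eqref{product} and \eqref{sigma} give
\[
\|v-\tilde v\|_{H^2}^2\le C(\|f\|_2^2+|d|_2^2)\le Ce^{-(1+2\si)D}.
\]
Since $J'(\tilde v)=\sum_ic_i\cdot Z_i+c_\zeta\cdot Z_\zeta-f$, Taylor's formula yields
\[
J(v)=J(\tilde v)+\sum_ic_i\cdot d_i+c_\zeta\cdot d_\zeta+O(e^{-(1+2\si)D}).
\]
Let $P(s,t)=\frac1{p+1}\big((s+t)^{p+1}-s^{p+1}-t^{p+1}\big)$. Testing the equation of $v_\zeta$ with $v_\xi$, we find
\[
J(\tilde v)=J(v_\xi)+J(v_\zeta)+\int v_\zeta^pv_\xi-c_\zeta\cdot d_\zeta-\int P(v_\xi,v_\zeta).
\]
Therefore
\begin{equation}\label{interexact}
F(\xi,\zeta)-F(\xi)-F(\zeta)=-\int\big(P(v_\xi,v_\zeta)-v_\zeta^pv_\xi\big)+\sum_ic_i\cdot d_i+O(e^{-(1+2\si)D}).
\end{equation}
For bounded $s,t\ge0$ we have $\max\{s^pt,st^p\}\le P(s,t)\le Cst$. Together with \eqref{product} and \eqref{decay}, this gives the lower bound in \eqref{inter}.

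For the upper bound, note that the integrand in \eqref{interexact} is nonnegative. On $B_1(\xi_i)$ it is at least $v_\xi^pv_\zeta-v_\zeta^pv_\xi\ge cv_\zeta$, because there $v_\xi$ is bounded below and $v_\zeta$ is small. By \eqref{close}, $|c_i\cdot d_i|$ is an arbitrarily small multiple of $\int_{B_1(\xi_i)}v_\zeta$. So the first two terms in \eqref{interexact} add up to at most $-c\sum_i\int_{B_1(\xi_i)}v_\zeta$. By \eqref{decay}, \eqref{adm} and Lemma \ref{lem:lower}, we have $v_\zeta\ge ce^{-(1+\si)D}$ on the ball $B_1(\xi_i)$ nearest to $\zeta$. This dominates the error term once $\rho_1$ is large.
\end{proof}

\section{Proof of the results for the Kirchhoff problem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:K}{\rm(i)}]
Put $\bar\de_k=3S\ep bk$ and $I_k=[\bar\de_k/2,2\bar\de_k]$. By (V1),
\[
\eta_k:=\sup_{\de\in I_k}|W_\de|_*\to0\qquad\text{as }k\to\infty,
\]
and for large $k$ all the potentials $W_\de$ with $\de\in I_k$ satisfy \eqref{adm}. Denote by $v_{\de,\xi}$ and $F_\de$ the objects of Section \ref{sec:prelim} for $W_\de$. Let $D_k=\{\xi\in(\R^3)^k:\rho(\xi)\ge\rho_1\}$, and define on $I_k\times D_k$
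\[
j_k(\de,\xi)=\de^3F_\de(\xi)-\frac{(\de^2-\ep^2a)^2}{4\ep b}.
\]

\emph{Step 1: critical points of $j_k$ give solutions.} The function $u(x)=v_{\de,\xi}(x/\de)$ solves
\[
-\de^2\De u+Vu=u^p+\sum_ic_i\cdot Z(x/\de-\xi_i),\qquad\int u\,Z(x/\de-\xi_i)\,dx=0 .
\]
In this form the problem depends smoothly on $(\de,\xi)$, although $V$ is only bounded. By the implicit function theorem, $u\in H^2$ is a $C^1$ function of $(\de,\xi)$. Moreover
\[
j_k(\de,\xi)=\frac12\int(\de^2|\na u|^2+Vu^2)-\frac1{p+1}\int u^{p+1}-\frac{(\de^2-\ep^2a)^2}{4\ep b}.
\]
At an interior critical point we have $c=0$, by Lemma \ref{lem:natural}. Then
\[
0=\pa_\de j_k=\de\int|\na u|^2-\frac{\de(\de^2-\ep^2a)}{\ep b}.
\]
This is \eqref{delta}, so $u$ solves \eqref{K}.

\emph{Step 2: adding a peak.} Fix $\de\in I_k$ and a configuration $\xi$ with $\rho(\xi)\ge\rho_1$, possibly empty. We claim that there is $\zeta$ with $\dist(\zeta,\xi)\ge\rho_1$ and
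\begin{equation}\label{gain}
F_\de(\xi,\zeta)>F_\de(\xi)+S .
\end{equation}
Take $\zeta_n=x_n/\de$, with $x_n$ as in (V2). We may assume $\de\ge1$. By \eqref{one} and the lower bound in \eqref{inter}, for large $n$,
\[
F_\de(\xi,\zeta_n)-F_\de(\xi)-S\ge c\de^{-3}\int_{B_1(x_n)}W-Ce^{-\vartheta|x_n|/(2\de)}-Ce^{-|x_n|/(2\de)}.
\]
By (V2), the right side is eventually positive.

\emph{Step 3: the maximum is attained.} From \eqref{gain}, \eqref{inter} and \eqref{one} we get
\begin{equation}\label{level}
kS\le\sup_{D_k}F_\de\le k(S+C\eta_k)\qquad\text{for }\de\in I_k .
\end{equation}
Let $(\de_n,\xi^n)$ be a maximizing sequence for $j_k$. Along a subsequence, $\de_n\to\de$, some number $l$ of the points tend to infinity, and the others converge to a configuration $\hat\xi$. By (V1) and \eqref{one}, $F_{\de_n}(\xi^n_i)\to S$ for each escaping point. The upper bound in \eqref{inter} then gives
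\[
\limsup_{n\to\infty}F_{\de_n}(\xi^n)\le F_\de(\hat\xi)+lS .
\]
If $l\ge1$, then $l$ applications of \eqref{gain} produce $\xi\in D_k$ with $F_\de(\xi)>F_\de(\hat\xi)+lS$, which contradicts the choice of the sequence. Hence $l=0$, and $j_k$ has a maximum point $(\de_k,\xi^k)$.

\emph{Step 4: the maximum point is interior.} By \eqref{level}, uniformly for $s\in[\frac12,2]$,
\[
\sup_{\xi\in D_k}j_k(s\bar\de_k,\xi)=kS\bar\de_k^3\Big(s^3-\frac34s^4+o(1)\Big).
\]
The function $s^3-\frac34s^4$ has its only maximum at $s=1$. So $\de_k/\bar\de_k\to1$.

Let $\zeta$ be a point of $\xi^k$ at distance $\rho(\xi^k)$ from the configuration $\xi'$ of the remaining points. By maximality and \eqref{gain}, and then by \eqref{inter} and \eqref{one},
\[
F_{\de_k}(\xi')+S\le F_{\de_k}(\xi^k)\le F_{\de_k}(\xi')+S+C\eta_k-ce^{-(1+\si)\rho(\xi^k)}.
\]
Hence $\rho(\xi^k)\to\infty$.

For large $k$, Step 1 now gives a solution $u_k$. Put $x^k_i=\de_k\xi^k_i$. The asserted form of $u_k$ follows from \eqref{close}. Finally, \eqref{delta} gives $\mathcal N(u_k)=(\de_k^2-\ep^2a)/(3S\ep b\de_k)=k(1+o(1))$.
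\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K}{\rm(ii)}]
Let $u$ be a solution, define $\de$ by \eqref{delta}, and put $v(x)=u(\de x)$. Then $\int|\na v|^2=3S\mathcal N(u)$, and
\begin{equation}\label{relation}
\de^2=\ep^2a+\ep b\de\int|\na v|^2 .
\end{equation}
If $\de\beta'\ge1$, then $|W_\de|\le C_0e^{-(\beta/\beta')|x|}$, and Theorem \ref{thm:bound} gives $\mathcal N(u)\le C$. If $\de\beta'<1$, then \eqref{relation} gives $3S\mathcal N(u)\le\de/(\ep b)<1/(\ep b\beta')$. This proves the bound on $\mathcal N(u)$.

By \eqref{relation}, $\de$ is bounded, and by \eqref{delta} so is $\|\na u\|_2$. Since $2<p+1<6$, the equation and the Sobolev inequality give
\[
\int u^2\le\int u^{p+1}+\int|W|u^2\le\frac12\int u^2+C\|\na u\|_2^6+C\|W\|_{3/2}\|\na u\|_2^2 .
\]
Thus $u$ is bounded in $H^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K}{\rm(iii)}]
Let $\de_0=\ep\sqrt a$. For $\de\ge\de_0$ we have $0\le W_\de\le C_0e^{-\beta\de_0|x|}$, and $\beta\de_0>2$. By Theorem \ref{thm:bound}, the solutions of \eqref{S} with these potentials satisfy $\int|\na v|^2\le C$, uniformly in $\de$. So we can choose $\de_1>\de_0$ such that the function
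\[
\Theta(\de,v)=\de^2-\ep^2a-\ep b\de\int|\na v|^2
\]
is positive for all solutions with $\de=\de_1$. It is negative for all solutions with $\de=\de_0$.

We claim that some connected set of solutions $(\de,v)\in[\de_0,\de_1]\times X$ meets both $\de=\de_0$ and $\de=\de_1$. If $W\equiv0$, take $v=Q$. Otherwise the potentials $W_\de$, $\de_0\le\de\le\de_1$, lie in one class \eqref{class} and depend continuously on $\de$ in $L^3$. The degree is nonzero by Lemma \ref{lem:degree}, so the claim follows from the continuation theorem of Leray and Schauder \cite{LS}.

On the set of solutions, convergence in $X$ implies convergence in $H^1$. Hence $\Theta$ is continuous on this connected set, and it vanishes at some point $(\de,v)$. Then $u(x)=v(x/\de)$ solves \eqref{K}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
The upper limit is at most $0$. If it is negative, then (V3) holds and Theorem \ref{thm:K}(ii) applies. Otherwise there are points $x_n$ with $|x_n|\to\infty$ and $W(x_n)=e^{-o(|x_n|)}$. If $\alpha$ is the H\"older exponent, then $W\ge W(x_n)/2$ on a ball of radius $cW(x_n)^{1/\alpha}$ around $x_n$. So (V2) holds, and Theorem \ref{thm:K}(i) applies.
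\end{proof}

\begin{remark}\label{rem:12}
The number $\tau_3=12$ in Theorem \ref{thm:bound} cannot be lowered. Let $1<\beta<1.05$, and choose $\si$ in Section \ref{sec:prelim} so small that $1.05(1-2\si)>\beta$. Let $z_1,\dots,z_{12}$ be the vertices of a regular icosahedron inscribed in $\pa B_R(0)$. Their mutual distances exceed $1.05R$. Take a nonzero, nonnegative, radially nonincreasing function $\omega\in C_c^\infty(B_1(0))$, and put $W=e^{-\beta R}\sum_i\omega(\cdot-z_i)$. Then $|W|\le C_0e^{-\beta|x|}$ with $C_0$ independent of $R$. By \eqref{inter}, \eqref{oneexact} and \eqref{close}, as $R\to\infty$,
\[
F(\xi)=12S+\frac12e^{-\beta R}\Big(\sum_{i=1}^{12}(\omega*Q^2)(\xi_i-z_i)+o(1)\Big)\qquad\text{on }\prod_i\bar B_1(z_i).
\]
So $F$ has an interior maximum. By Lemma \ref{lem:natural}, this gives a solution of \eqref{S} with twelve peaks, whose mutual distances tend to infinity with $R$.
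\end{remark}

\appendix
\section{Comparison estimates}

Let $H=\{t>0\}$ be a half-space, where $t(x)=x\cdot e-\la$. The first lemma also holds in $H=\R^N$, with the convention $t\equiv\infty$.

\begin{lemma}\label{lem:lower}
Let $0<\si<1$ and $q_1,r_0>0$. Assume that $q\le q_1$ in $H$, and that $q\le1+\si$ outside some ball of radius $r_0$. Let $\phi\in C(\bar H)\cap H^1_{\rm loc}(H)$ be nonnegative, with $-\De\phi+q\phi\ge0$ in $H$. If $y\in H$ and $t(z)\ge2$, then
\[
\phi(y)\ge c\min\{t(y),1\}\,e^{-(1+\si)|y-z|}\min_{\bar B_1(z)}\phi,
\]
where $c>0$ depends only on $N,\si,q_1,r_0$.
\end{lemma}

\begin{proof}
Write $m_r(x)=\min_{\bar B_r(x)}\phi$. If $r<r'$ and $B_{r'}(x)\subset H$, comparison with a radial solution of $-\De u+q_1u=0$ in the annulus gives
\begin{equation}\label{annulus}
\phi(x')\ge c_{r,r'}\,m_r(x)\,(r'-|x'-x|)\qquad\text{for }x'\in B_{r'}(x).
\end{equation}
Repeating this along a chain of balls, we get, for $r\ge1$,
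\begin{equation}\label{chain}
m_r(x')\ge c_{r,D}\,m_1(x)\qquad\text{if }|x-x'|\le D,\quad t(x)\ge2,\quad t(x')\ge r+1 .
\end{equation}

Choose $T\ge2$ such that the first Dirichlet eigenvalue $\la_T$ of the ball of radius $T$ in $\R^{N-1}$ is at most $\si$. Let $\varphi$ be the first eigenfunction, with $\max\varphi=1$. Put $\mu=(1+\si+\la_T)^{1/2}$, so that $\mu\le1+\si$. Consider a segment $[x,x']$ of length $\ell$, and the cylinder of radius $T$ and length $\ell+2$ which has the same axis and starts at $x$. Let $s$ be the axial coordinate. Suppose that the closed cylinder lies in $H$ and misses the exceptional ball. Then $-\De\phi+(1+\si)\phi\ge0$ in the cylinder, and the maximum principle gives
\[
\phi\ge m_T(x)\,\varphi\,\frac{\sinh\mu(\ell+2-s)}{\sinh\mu(\ell+2)} .
\]
Hence
\begin{equation}\label{tube}
m_1(x')\ge ce^{-(1+\si)\ell}m_T(x).
\end{equation}

Now take the segment from $z+(T+3)e$ to $y+(T+3)e$. Its part within distance $T+r_0+3$ of the centre of the exceptional ball is an interval of bounded length, and we cross it by \eqref{chain}. At most two intervals remain, and on each we use \eqref{chain} and \eqref{tube}. We also use \eqref{chain} to pass from $z$ to the beginning of the segment, and from its end to the point $x=y+(2-t(y))_+e$. This gives
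\[
m_1(x)\ge ce^{-(1+\si)|y-z|}m_1(z).
\]
If $t(y)\ge2$, then $x=y$ and we are done. Otherwise apply \eqref{annulus} with $r=1$, $r'=2$ and $x'=y$.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $0<\si<1$, $1-\si\le q\le q_1$ and $0\le t(y)\le C_1$. Let $\psi\in H^1_0(H)$ solve $-\De\psi+q\psi=g$, where $g\in L^2\cap L^\infty$ and $0\le g(x)\le Ke^{(1-\si)|x-y|}$. Then $\psi\in C^1(\bar H)$ and
\[
\frac\psi t(y)\le CK,
\]
where $C$ depends only on $N,\si,q_1,C_1$.
\end{lemma}

\begin{proof}
Put $B(x)=\exp\big((1-\si)\sqrt{T^2+|x-y|^2}\big)$. Then $\De B\le((1-\si)^2+N/T)B$. For large $T=T(N,\si)$ it follows that $-\De B+qB\ge\frac12\si(1-\si)B$. The function $\psi$ is bounded and nonnegative, so the maximum principle gives $\psi\le CKB$. In particular $\psi+g\le CK$ in $H\cap B_{C_1+2}(y)$. The $W^{2,r}$ estimates up to the boundary, with $r>N$, give $|\na\psi|\le CK$ in $\bar H\cap B_{C_1+1}(y)$. Since $\psi=0$ on $\pa H$, the claim follows.
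\end{proof}

\end{document}
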